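\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{automata}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rate}{\lim_{n\to\infty}\frac1n\ln}

\title{On Likelihood Exponents in Hidden Markov Models:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darwin and Kiefer showed that the log-likelihood ratio of two initial distributions of a Hidden Markov Model almost surely has an asymptotic slope, that a model with $m$ states has at most $m^2+1$ such slopes, and that the finite slopes are differences of Lyapunov exponents of systems computable in polynomial time. We give a short proof of all three statements. Besides elementary probability it uses only the Furstenberg--Kesten theorem. We also show that the optimal bound on the number of slopes is $m^2-m+1$.
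\end{abstract}

\section{Introduction}

A \emph{Hidden Markov Model (HMM)} is a finite-state machine that in every step randomly picks a letter and a successor state. An observer sees the letters but not the states. Here is an HMM with three states:
\begin{center}
\begin{tikzpicture}[>=stealth,thick,every state/.style={minimum size=20pt,inner sep=1pt}]
\node[state] (q) at (-2.8,0) {$q$};
\node[state] (p) at (0,0) {$p$};
\node[state] (r) at (2.8,0) {$r$};
\path[->] (p) edge node[above] {$\frac14 a$} (q)
          (p) edge[bend left=20] node[above] {$\frac14 a$} (r)
          (p) edge[bend right=20] node[below] {$\frac12 b$} (r)
          (q) edge[loop left] node {$\frac12 a,\ \frac12 b$} (q)
          (r) edge[loop right] node {$\frac14 a,\ \frac34 b$} (r);
\end{tikzpicture}
\end{center}
Suppose that a run starts in $q$, and that the observer has to decide between the starting states $p$ and $q$. The evidence after $n$ letters is the \emph{likelihood ratio} $L_n$: the probability of these letters from $p$, divided by their probability from $q$. Let $Y_n$ be the product with a factor $\frac12$ for each $a$ and a factor $\frac32$ for each $b$ in positions $2,\dots,n$. If the first letter is $b$, then $L_n=Y_n$, and $\frac1n\ln L_n$ tends to $\frac12\ln\frac34$ by the law of large numbers. If the first letter is $a$, then $L_n=\frac12+\frac12Y_n$, and $\frac1n\ln L_n$ tends to $0$. So $\ln L_n$ has an asymptotic slope. The slope is random, and it is set by the best of the states that remain possible.

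The values that the slope takes with positive probability are called \emph{likelihood exponents}. Darwin and Kiefer~\cite{DK} introduced them and showed that they govern the running time of Wald's sequential probability ratio test~\cite{Wald}; see also the thesis~\cite{Darwin}. Convergence of normalised log-likelihoods had long been known under ergodicity assumptions, for instance from the subadditivity argument of Leroux~\cite{Leroux}. The main theorem of~\cite{DK} needs no such assumption. It says that the slope exists almost surely in every HMM, and that an HMM with $m$ states has at most $m^2+1$ likelihood exponents. A stronger form expresses them through Lyapunov exponents of strongly connected systems of independent random matrices, which can be computed in polynomial time.

The proof in~\cite{DK}, the only one known to us, passes through ``generalized'' and ``reducible'' Lyapunov systems. It relies on the Furstenberg--Kesten theorem~\cite{FK}, a theorem of Protasov on non-negative matrices~\cite{Protasov}, a theorem on block-triangular products~\cite{GMO}, L\'evy's 0-1 law, and the martingale convergence of $L_n$. Existence of the slope could also be extracted from the much deeper theorem of Oseledets~\cite{Oseledets}.

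We prove the theorem, in its stronger form, from the Furstenberg--Kesten theorem alone. That theorem gives the growth rate of a whole matrix product. A likelihood is instead the norm of a \emph{vector} times a product, and its rate can be smaller and random, as in the example. Three short arguments close the gap.
\begin{enumerate}
\item If we delete from each matrix the rows outside the current support of the vector, then the norm of the whole product measures the growth of the vector. The supports form a finite Markov chain, so the Furstenberg--Kesten theorem applies to the modified matrices.
\item Rescaling coordinates makes the edges between strongly connected components arbitrarily light. Hence the rate is that of a single component.
\item A first-moment bound shows that the denominator of $L_n$ grows at the rate of the ``diagonal'' component.
\end{enumerate}

Several ingredients are borrowed. The product construction, its diagonal component and the Markov chain of supports all appear in~\cite{DK}. Driving a Markov chain by independent letters is the usual random mapping representation~\cite[Section~1.2]{LP}. We do not claim that the statements in Section~\ref{sec:growth} are new: Protasov~\cite{Protasov} treats irreducible and reducible families of non-negative matrices, Lemma~\ref{lem:scc} is a case of the result of~\cite{GMO}, and Merlet~\cite{Merlet} has related results in the max-plus semiring. Rescaling combined with upper semicontinuity is a familiar device for block-triangular matrices (compare~\cite[Section~6]{KM}). The first-moment bound is in the style of Algoet and Cover~\cite{AC}. Our contribution is the short route through these ideas, in particular the first step, together with the optimal bound $m^2-m+1$.

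Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:results} states the results. Section~\ref{sec:growth} carries out the first two steps. Section~\ref{sec:product} carries out the third and completes the proof. The optimal bound, which is not needed elsewhere, is proved in Appendix~\ref{app:sharp}.

\section{Preliminaries}\label{sec:prelims}

Vectors are row vectors. We write $\one_S$ for the indicator vector of a set $S$, and $e_q:=\one_{\{q\}}$. The support $\supp(x)$ is the set of indices at which $x$ is non-zero. For vectors and for matrices, $\|\cdot\|$ is the sum of the absolute values of the entries. We set $\ln0:=-\infty$ and $\max\emptyset:=-\infty$.

A set of vertices of a directed graph is \emph{closed} if no edge leaves it. A closed set is a union of strongly connected components (SCCs), where a vertex on no cycle counts as an SCC. A \emph{bottom} SCC is a closed one. We use two standard facts on finite Markov chains. First, almost surely (a.s.) the chain enters a bottom SCC and visits each state of that SCC infinitely often. Second, a strongly connected chain has a stationary distribution with full support, and when started from it the chain is a stationary ergodic sequence.

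An \emph{HMM} $\cH=(Q,\Sigma,\Psi)$ consists of finite sets $Q$ of states and $\Sigma$ of letters, and matrices $\Psi(a)\in[0,1]^{Q\times Q}$, for $a\in\Sigma$, whose sum is stochastic. In statements about computation the entries are rationals given in binary. The graph of $\cH$ has an edge $q\to r$ if $\Psi(a)_{q,r}>0$ for some $a$. For words we put $\Psi(a_1\cdots a_n):=\Psi(a_1)\cdots\Psi(a_n)$. An initial distribution $\pi$ defines a measure $\PP_\pi$ on runs $q_0a_1q_1a_2q_2\cdots$: the state $q_0$ has distribution $\pi$, and from state $q$ the run continues with $a\,r$ with probability $\Psi(a)_{q,r}$. We write $w_n:=a_1\cdots a_n$. A word $u$ is emitted as a prefix with probability $\|\pi\Psi(u)\|$. The \emph{likelihood ratio} of initial distributions $\pi_1,\pi_2$ is
\[
L_n\ :=\ \frac{\|\pi_1\Psi(w_n)\|}{\|\pi_2\Psi(w_n)\|}\,.
\]
Its denominator is positive $\PP_{\pi_2}$-a.s.

The following classical theorem is the only further result that we use.

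\begin{theorem}[Furstenberg--Kesten~\cite{FK}; see also~\cite{Kingman}]\label{thm:FK}
Let $A_1,A_2,\dots$ be a stationary ergodic sequence of random square matrices with values in a finite set. Then a.s.
\[
\rate\|A_1\cdots A_n\|\ =\ \inf_{n\ge1}\ \frac1n\,\EE\ln\|A_1\cdots A_n\|\ \in\ [-\infty,\infty)\,.
\]
\end{theorem}

\begin{definition}
A \emph{random matrix system} $\cS=(V,\Delta,\Phi,\rho)$ consists of finite sets $V,\Delta$, matrices $\Phi(c)\in[0,\infty)^{V\times V}$ for $c\in\Delta$, and a distribution $\rho$ on $\Delta$ with full support. Its graph has an edge $u\to v$ if $\Phi(c)_{u,v}>0$ for some $c$. If this graph is strongly connected, $\cS$ is a \emph{Lyapunov system}. Let $c_1,c_2,\dots$ be independent with distribution $\rho$, and put
\[
\Phi_{k,n}\ :=\ \Phi(c_{k+1})\cdots\Phi(c_n)\,.
\]
The \emph{Lyapunov exponent} $\lambda(\cS)$ is the almost sure limit of $\frac1n\ln\|\Phi_{0,n}\|$ given by Theorem~\ref{thm:FK}.
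\end{definition}

For $U\subseteq V$, let $\cS_U$ be the system formed by the $U\times U$ submatrices, and let $\Phi^U_{k,n}$ be its products. We abbreviate $\lambda(\cS_U)$ to $\lambda(U)$, with $\lambda(\emptyset)=-\infty$. A countable union of null sets is null, so a.s.
\begin{equation}\label{eq:shift}
\rate\|\Phi^U_{k,n}\|\ =\ \lambda(U)\qquad\text{for all $U\subseteq V$ and all $k\ge0$.}
\end{equation}

\section{Likelihood Exponents}\label{sec:results}

From now on, $\cH=(Q,\Sigma,\Psi)$ is an arbitrary HMM.

\begin{definition}
A number $\ell\in[-\infty,0]$ is a \emph{likelihood exponent} of $\cH$ if there are initial distributions $\pi_1,\pi_2$ with $\PP_{\pi_2}(\rate L_n=\ell)>0$. The set of likelihood exponents is denoted by $\Lambda$.
\end{definition}

Our goal is the main theorem of Darwin and Kiefer.

\begin{theorem}[{\cite[Theorem~8]{DK}}]\label{thm:main}
For all $\pi_1,\pi_2$ the sequence $\frac1n\ln L_n$ converges $\PP_{\pi_2}$-a.s.\ in $[-\infty,0]$, and $|\Lambda|\le|Q|^2+1$.
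\end{theorem}

It is an immediate consequence of the following stronger form, which we prove in Section~\ref{sec:product}.

\begin{theorem}[{\cite[Theorem~23]{DK}}]\label{thm:strong}
From $\cH$ one can compute in polynomial time $K\le|Q|^2$ pairs $(\cS_i^1,\cS_i^2)$ of Lyapunov systems, with every $\lambda(\cS_i^2)$ finite, such that the following holds. For all $\pi_1,\pi_2$, the limit $\rate L_n$ exists $\PP_{\pi_2}$-a.s., is at most $0$, and belongs to
\[
\{-\infty\}\ \cup\ \{\lambda(\cS_i^1)-\lambda(\cS_i^2)\mid 1\le i\le K\}\,.
\]
In particular, this set contains $\Lambda$.
\end{theorem}

\begin{remark}
In~\cite{DK}, $\lambda(\cS)$ is defined as the common growth rate of the non-negative vectors that never become zero. If our $\lambda(\cS)$ is finite, the two numbers agree, as the all-ones vector shows. If it is $-\infty$, then a.s.\ the product becomes zero, and the definition in~\cite{DK} does not determine a value. Theorem~\ref{thm:strong} holds whichever value is chosen, because every $\lambda(\cS^2_i)$ is finite and $-\infty$ is listed separately.
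\end{remark}

A closer count gives the best possible bound.

\begin{proposition}\label{prop:sharp}
An HMM with $m$ states has at most $m^2-m+1$ likelihood exponents. For every $m\ge1$, some HMM with $m$ states and two letters has exactly this many.
\end{proposition}

\section{Growth of Non-negative Vectors}\label{sec:growth}

In this section we fix a random matrix system $(V,\Delta,\Phi,\rho)$. For $x\in[0,\infty)^V$ define the random set
\[
U(x)\ :=\ \{v\in V\mid v\in\supp(x\Phi_{0,n})\text{ for infinitely many }n\}\,.
\]
The first lemma is the key step. It says that $x$ grows as fast as the entire product restricted to $U(x)$.

\begin{lemma}\label{lem:support}
Let $x\in[0,\infty)^V$. Almost surely, $U(x)$ is closed and $\rate\|x\Phi_{0,n}\|=\lambda(U(x))$.
\end{lemma}

\begin{proof}
For $S\subseteq V$ and $c\in\Delta$ put $\delta(S,c):=\supp(\one_S\Phi(c))$. All entries are non-negative, so the supports $S_n:=\supp(x\Phi_{0,n})$ satisfy $S_n=\delta(S_{n-1},c_n)$. Thus they form a Markov chain on the subsets of $V$.

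Fix a bottom SCC $C$ of this chain, and let $U:=\bigcup_{S\in C}S$. The set $U$ is closed: if $u\in S\in C$ and $\Phi(c)_{u,v}>0$, then $v\in\delta(S,c)\in C$. We claim that a.s.
\begin{equation}\label{eq:claim}
\rate\|\one_S\Phi_{0,n}\|\ =\ \lambda(U)\qquad\text{for all }S\in C\,.
\end{equation}
Draw $T_0$ from the stationary distribution on $C$, independently of $c_1,c_2,\dots$, and put $T_n:=\delta(T_{n-1},c_n)$. The pairs $(T_{n-1},c_n)$ form a stationary, strongly connected Markov chain on $C\times\Delta$. Hence the matrices
\[
A_n\ :=\ \operatorname{diag}(\one_{T_{n-1}})\,\Phi(c_n)
\]
form a stationary ergodic sequence. The non-zero columns of $\operatorname{diag}(\one_{T_0})\Phi_{0,n}$ are those in $T_n$, so multiplying it on the right by $\operatorname{diag}(\one_{T_n})$ changes nothing. By induction,
\[
A_1\cdots A_n\ =\ \operatorname{diag}(\one_{T_0})\,\Phi_{0,n}\,,\qquad\text{and so}\qquad \|A_1\cdots A_n\|\ =\ \|\one_{T_0}\Phi_{0,n}\|\,.
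\]
By Theorem~\ref{thm:FK}, $\frac1n\ln\|\one_{T_0}\Phi_{0,n}\|$ converges a.s.\ to a constant $\gamma$. Since $T_0$ is independent of the letters and takes every value in $C$ with positive probability, the limit in~\eqref{eq:claim} a.s.\ exists and equals $\gamma$ for each $S\in C$. As $U$ is closed, $\|\Phi^U_{0,n}\|=\|\one_U\Phi_{0,n}\|$, and therefore
\[
\max_{S\in C}\|\one_S\Phi_{0,n}\|\ \le\ \|\Phi^U_{0,n}\|\ \le\ \sum_{S\in C}\|\one_S\Phi_{0,n}\|\,.
\]
This gives $\gamma=\lambda(U)$ and proves the claim.

Outside one null set, \eqref{eq:claim} holds for all bottom SCCs $C$, and also with $\Phi_{k,n}$ in place of $\Phi_{0,n}$ for all $k$. Almost surely, $(S_n)$ enters some bottom SCC $C$, say at time $k$, and visits all its members infinitely often. Then $U(x)=\bigcup_{S\in C}S$. The vector $x\Phi_{0,k}$ lies between two positive multiples of $\one_{S_k}$, so $\|x\Phi_{0,n}\|$ has the same growth rate as $\|\one_{S_k}\Phi_{k,n}\|$, which is $\lambda(U(x))$.
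\end{proof}

The second lemma reduces a closed set to a single SCC.

\begin{lemma}\label{lem:scc}
If $U\subseteq V$ is closed, then $\lambda(U)=\max\{\lambda(R)\mid R\subseteq U\text{ is an SCC}\}$.
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. The inequality $\ge$ holds because all entries are non-negative. For the converse, number the SCCs so that every edge between different SCCs increases the number, and let $h(v)$ be the number of the SCC of $v$. For $t\in[0,1]$, modify $\cS_U$ by multiplying the entries on each edge $u\to v$ by $t^{h(v)-h(u)}$, where $0^0=1$. Let $g_n(t)$ be $\frac1n$ times the expected log-norm of the product of $n$ modified matrices. The expectation is a finite sum, so $g_n\colon[0,1]\to[-\infty,\infty)$ is continuous. By Theorem~\ref{thm:FK}, the modified system has exponent $\inf_ng_n(t)$.

For $t>0$ the modification is conjugation by a fixed diagonal matrix, which leaves the exponent unchanged. So $\lambda(U)\le g_n(t)$ for all $n$ and all $t>0$. Letting $t\to0$ gives $\lambda(U)\le\inf_ng_n(0)$. At $t=0$ the edges between SCCs have disappeared, so the product has norm $\sum_R\|\Phi^R_{0,n}\|$, and the exponent is $\max_R\lambda(R)$.
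\end{proof}

\section{From HMMs to Lyapunov Systems}\label{sec:product}

We now build one random matrix system that generates a run of $\cH$ and computes its likelihoods. All systems in Theorem~\ref{thm:strong} will be SCCs of this one.

For each $q\in Q$, partition $[0,1)$ into half-open intervals $I_{q,a,r}$ of lengths $\Psi(a)_{q,r}$, where $a\in\Sigma$ and $r\in Q$. The endpoints of all these intervals cut $[0,1)$ into at most $|Q|^2|\Sigma|$ non-empty half-open pieces. Let $\Delta$ be the set of pieces, and $\rho(c)$ the length of $c$. For each $c$ and $q$ there is exactly one pair $(a,r)$ with $c\subseteq I_{q,a,r}$; we write $q\xrightarrow{c}(a,r)$. Draw $q_0$ from $\pi_2$, independently of $c_1,c_2,\dots$, and define $a_n,q_n$ by $q_{n-1}\xrightarrow{c_n}(a_n,q_n)$. The resulting run has law $\PP_{\pi_2}$, so we may work with it throughout.

Let $\cS:=(Q\times Q,\Delta,\Phi,\rho)$, where
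\[
\Phi(c)_{(p,q),(p',r)}\ :=\ \begin{cases}\Psi(a)_{p,p'}&\text{if }q\xrightarrow{c}(a,r),\\ 0&\text{if there is no such }a.\end{cases}
\]
The right coordinate follows the run, and the left coordinate reads its letters. Writing $(y\otimes z)_{(p,q)}:=y_pz_q$, induction on $n$ gives
\begin{equation}\label{eq:sim}
(y\otimes e_{q_k})\,\Phi_{k,n}\ =\ \big(y\,\Psi(a_{k+1}\cdots a_n)\big)\otimes e_{q_n}\qquad\text{for all }y\in[0,\infty)^Q\text{ and }k\le n\,.
\end{equation}

The graph of $\cS$ has an edge $(p,q)\to(p',r)$ exactly when some letter $a$ has $\Psi(a)_{p,p'}>0$ and $\Psi(a)_{q,r}>0$. Let $P$ be a bottom SCC of $\cH$. Then $Q\times P$ is closed in $\cS$, and all pairs $(q,q)$ with $q\in P$ lie in a single SCC of $\cS$, which we call $D_P$. Let $\cR$ be the set of SCCs $R$ of $\cS$ with $R\subseteq Q\times P$ for some bottom SCC $P$ of $\cH$. This $P$ is unique, and we denote it by $P(R)$. The pairs in Theorem~\ref{thm:strong} are
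\begin{equation}\label{eq:pairs}
(\cS_R,\ \cS_{D_{P(R)}})\qquad\text{for }R\in\cR\,.
\end{equation}

\begin{example}
Take the HMM from the introduction, with $\pi_1=e_p$ and $\pi_2=e_q$. The run stays in $P=\{q\}$. The SCC $D_P=\{(q,q)\}$ has exponent $\ln\frac12$, and the SCC $R=\{(r,q)\}$ has exponent $\frac12\ln\frac3{16}$. The set $U(e_p\otimes e_q)$ is $R$ if the first letter is $b$, and $R\cup D_P$ if it is $a$. The slopes in the two cases are $\lambda(R)-\lambda(D_P)=\frac12\ln\frac34$ and $\max\{\lambda(R),\lambda(D_P)\}-\lambda(D_P)=0$.
\end{example}

The last lemma says that no likelihood grows faster than the diagonal component.

\begin{lemma}\label{lem:diag}
For every bottom SCC $P$ of $\cH$, the exponent $\lambda(D_P)$ is finite. If $\pi$ is any distribution on $Q$, then a.s.\ on the event that the run enters $P$,
\[
\limsup_{n\to\infty}\ \frac1n\ln\|\pi\Psi(w_n)\|\ \le\ \lambda(D_P)\,.
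\]
\end{lemma}

\begin{proof}
For $k\le n$ let $Z_{k,n}:=\Psi(a_{k+1}\cdots a_n)_{q_k,q_n}$. Then $Z_{k,n}\ge\kappa^{n-k}$, where $\kappa$ is the least positive transition probability of $\cH$. By~\eqref{eq:sim}, $Z_{k,n}$ is the entry of $\Phi_{k,n}$ from $(q_k,q_k)$ to $(q_n,q_n)$. If $q_k\in P$, both pairs lie in the SCC $D_P$, and hence so does every path between them. Thus
\begin{equation}\label{eq:entry}
\kappa^{n-k}\ \le\ Z_{k,n}\ \le\ \|\Phi^{D_P}_{k,n}\|\qquad\text{whenever }q_k\in P\,.
\end{equation}
Applied to a run that starts in $P$, this shows $\lambda(D_P)\ge\ln\kappa$.

Let $u\in\Sigma^k$, $v\in\Sigma^{n-k}$ and $q,r\in Q$. The event $\{w_n=uv,\ q_k=q,\ q_n=r\}$ has probability $(\pi_2\Psi(u))_q\,\Psi(v)_{q,r}$, and on this event $Z_{k,n}=\Psi(v)_{q,r}$. Cancelling this factor, we get
\[
\EE\left[\frac{\|\pi\Psi(w_n)\|}{Z_{k,n}}\right]\ \le\ \sum_{u,v}\sum_{q,r}(\pi_2\Psi(u))_q\,\|\pi\Psi(uv)\|\ \le\ |Q|\sum_{u,v}\|\pi\Psi(uv)\|\ =\ |Q|\,.
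\]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ for every $k$ we have $\|\pi\Psi(w_n)\|\le n^2Z_{k,n}$ for all large $n$. Choose $k$ with $q_k\in P$, and apply~\eqref{eq:entry} and~\eqref{eq:shift}.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The systems in~\eqref{eq:pairs} are strongly connected, and $\lambda(D_{P(R)})$ is finite by Lemma~\ref{lem:diag}. There are at most $|Q|^2$ pairs, since the members of $\cR$ are disjoint subsets of $Q\times Q$. They are computed in polynomial time by sorting the endpoints of the intervals, writing down $\Phi$, and finding the SCCs of $\cH$ and $\cS$.

Let $\pi_1,\pi_2$ be initial distributions. The following statements hold almost surely. The run enters a bottom SCC $P$ of $\cH$. For $i=1,2$ put $U_i:=U(\pi_i\otimes e_{q_0})$. By~\eqref{eq:sim} and Lemmas~\ref{lem:support} and~\ref{lem:scc}, applied for each value of $q_0$, the set $U_i$ is closed and
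\begin{equation}\label{eq:rates}
\rate\|\pi_i\Psi(w_n)\|\ =\ \max\{\lambda(R)\mid R\subseteq U_i\text{ is an SCC}\}\,.
\end{equation}
By Lemma~\ref{lem:diag}, both limits are at most $\lambda(D_P)$.

Consider the denominator, $i=2$. We have $q_n\in\supp(\pi_2\Psi(w_n))$ for all $n$. So by~\eqref{eq:sim}, $U_2$ contains a pair $(q,q)$ with $q\in P$, and hence all of $D_P$. Therefore the limit~\eqref{eq:rates} equals $\lambda(D_P)$.

Consider the numerator, $i=1$. By~\eqref{eq:sim} we have $U_1\subseteq Q\times P$. So every SCC $R\subseteq U_1$ belongs to $\cR$ and has $P(R)=P$. Subtracting the two limits yields
\[
\rate L_n\ =\ \max\{\lambda(R)-\lambda(D_{P(R)})\mid R\in\cR,\ R\subseteq U_1\}\ \le\ 0\,.
\]
The maximum is $-\infty$ if $U_1=\emptyset$, and otherwise it is attained by one of the pairs~\eqref{eq:pairs}.
\end{proof}

\section{Conclusions}

We have derived the existence, the number and the Lyapunov representation of likelihood exponents from the Furstenberg--Kesten theorem. The argument also identifies which exponent occurs on a given run: it comes from the best SCC that the numerator's support meets infinitely often. For strongly connected systems, Lemma~\ref{lem:support} reproves the form of Protasov's theorem quoted in~\cite{DK}, since $U(x)$ is then either empty or all of $V$. We have not addressed the problem, raised in~\cite{DK}, of approximating likelihood exponents efficiently.

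\appendix

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

\begin{proof}
If $m=1$ then $L_n=1$ and $\Lambda=\{0\}$. So let $m\ge2$.

For the upper bound we use the pairs~\eqref{eq:pairs}. If $R\in\cR$ contains a pair $(q,q)$, then $R=D_{P(R)}$, and $R$ contributes the value $0$. The other members of $\cR$ are disjoint sets of off-diagonal pairs, so there are at most $m^2-m$ of them. Hence $|\Lambda|\le m^2-m+2$.

Suppose that equality holds. Then $-\infty\in\Lambda$, and each off-diagonal pair $(p,q)$ is an SCC on its own and has a finite exponent. Finiteness forces $\Phi(c)_{(p,q),(p,q)}>0$ for all $c$. That is, every transition from $q$ is a loop, and its letter also labels a loop at $p$. As this holds for all $p\ne q$, all transitions are loops and all states emit the same set of letters. But then $L_n\ge\|\pi_1\Psi(w_n)\|\ge\kappa^n$ a.s., with $\kappa$ as in Lemma~\ref{lem:diag}. This contradicts $-\infty\in\Lambda$.

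For the lower bound, take states $1,\dots,m$, where state $i$ loops with letter $a$ with probability $x_i\in(0,1)$, and with letter $b$ otherwise. For $\pi_1=e_i$ and $\pi_2=e_j$, the law of large numbers gives the likelihood exponent
\[
f_{ij}(x)\ :=\ x_j\ln\frac{x_i}{x_j}+(1-x_j)\ln\frac{1-x_i}{1-x_j}\,.
\]
This is $0$ for $i=j$. For $i\ne j$, the function $f_{ij}$ is analytic on $(0,1)^m$ and depends on exactly the two variables $x_i,x_j$. It is unbounded as $x_i\to0$, but bounded as $x_j\to0$. So these $m^2-m$ functions are non-zero and pairwise different. The product of the functions and of their pairwise differences is therefore a non-zero analytic function, and it is non-zero at some rational point $x$. For this $x$ the HMM has $m^2-m+1$ distinct likelihood exponents.
\end{proof}

\end{document}
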